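# On Elliptic Genera and Petrie's Conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Petrie's conjecture for two classes of smooth circle actions on cohomology complex projective spaces. The first consists of actions whose Hopf weights have no large gaps and are not too concentrated. The second consists, in large dimensions, of actions with isolated fixed points whose isotropy orders grow at most linearly with the dimension. The tools are an integrality argument of Pólya type for twisted Dirac indices and the vanishing of Jacobi forms of negative index.

## § 1. Introduction

Vanishing theorems for elliptic genera convert a group action into relations among characteristic numbers. Those of Liu [Liu], and their foliated versions due to Liu, Ma and Zhang [LMZ], take a condition on the equivariant first Pontryagin class as a hypothesis. Here we derive such a condition from the action itself, in the setting of the following conjecture of Petrie [P1]:

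*If a closed smooth manifold $X$ homotopy equivalent to $\mathbf{CP}^n$ admits a nontrivial smooth circle action, then $p(X)=(1+x^2)^{n+1}$, where $x$ generates $H^2(X;\mathbf Z)$.*

The conjecture is known for $n\le4$ ([De], [J]) and for actions with at most four fixed components (see [M] and its references). Other results assume more structure. Hattori [H] treated invariant stable almost complex structures with $c_1=(n+1)x$. Dessai and Wilking [DW] treated effective actions of $T^r$ with $n<4r-1$. Closest to our approach is the work of Dessai ([D1], [D2]). For suitable $\mathrm{Pin}(2)$-actions with a fixed point, he used $\mathrm{Spin}^c$ elliptic genera to show that $p(X)$ is standard if $p_1(X)$ is. He determined $p_1(X)$ for such actions when $n<12$.

Our results need only the circle, and they allow arbitrarily many fixed components and isotropy groups. To state two special cases, suppose the fixed points are isolated, and let $a_0<\dots<a_n$ be the weights of the Hopf bundle at these points. We prove the conjecture

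* when the ratio of the largest to the smallest gap $a_{i+1}-a_i$ is at most $c\,n/\log n$, for an absolute constant $c>0$;
* when all finite isotropy groups have order at most $An$ and $n\ge n_0(A)$, for any constant $A$.

We do not prove the conjecture in full. Section 6 describes what remains.

The idea is as follows. Interpolation at the fixed points bounds the growth of the Chern character of $TX$. As in Pólya's work on integer-valued entire functions [Po], slow growth and integrality force this character to be a combination of the exponentials $e^{sx}$ with $|s|\le5$. Integrality of the $\widehat A$-class, in the spirit of Atiyah and Todd [AT], then leaves only the standard combination.

Section 2 collects the facts we need about weights. Section 3 states the theorem on actions without large gaps. Section 4 proves it by combining the argument above with Jacobi forms. Section 5 treats actions with small isotropy groups, and Section 6 contains some remarks.

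## § 2. Weights and Pontryagin classes

Let $X$ be a closed smooth manifold with $H^*(X;\mathbf Z)=\mathbf Z[x]/(x^{n+1})$, where $\deg x=2$ and $n\ge2$. Orient it by $x^n$ and put $N=n+1$. Let $H$ be the line bundle with $c_1(H)=x$. By Wu's formula $w_2(X)\equiv Nx$, so $X$ has a $\mathrm{Spin}^c$ structure with determinant $H^{2k}$ for every $k\in\frac N2+\mathbf Z$.

Let $S^1$ act smoothly and nontrivially on $X$. The action lifts to $H$ [HY]. The following facts are standard ([Br, Ch. VII], [P1]). The weights of $H$ on different fixed components are different. We call them the *Hopf weights*, and write $F_a$ for the component with weight $a$. Then
$$H^*(F_a;\mathbf Z)=\mathbf Z[\xi]/(\xi^{\mu_a}),\qquad \sum_a\mu_a=N,\qquad H^*_{S^1}(X;\mathbf Z)=\mathbf Z[u,x]\Big/\prod_a(x-au)^{\mu_a},\tag{2.1}$$
and the equivariant class $x$ restricts to $\xi+au$ on $F_a$. Let $D$ be the difference between the largest and the smallest Hopf weight. Let $G$ be the largest gap between consecutive Hopf weights.

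Let $\pm y_i$ be the Chern roots of $TF_a\otimes\mathbf C$. Let $z_j+m_ju$, for $1\le j\le N-\mu_a$, be the equivariant Chern roots of the normal bundle, with $m_j>0$. The $m_j$ are the *rotation numbers* at $F_a$. Each is the order of an isotropy group.

For $2\le2k\le n$, the $k$-th power sum of the squares of the equivariant roots of $TX$ is represented by a unique homogeneous polynomial $P_k(u,x)$ of degree $2k$. We have
$$P_k(1,a)=\sum_jm_j^{2k}.\tag{2.2}$$
Put $\lambda_k=P_k(0,1)$. By Newton's identities, $p_1(X),\dots,p_k(X)$ are standard if and only if $\lambda_1=\dots=\lambda_k=N$.

**Lemma 2.1** (Petrie). *Each rotation number at $F_a$ divides $a-a'$ for some Hopf weight $a'\ne a$. In particular $m_j\le D$. Moreover*
$$\prod_jm_j=\prod_{a'\ne a}|a-a'|^{\mu_{a'}}.\tag{2.3}$$

*Proof.* Twist a $\mathrm{Spin}^c$ Dirac operator by $(Ht^{-a}-1)^{\mu_a-1}\prod_{a'\neq a}(Ht^{-a'}-1)^{\mu_{a'}}$. Only $F_a$ contributes to the fixed point formula [AS]. Up to sign and a power of $t^{1/2}$, the equivariant index is
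$$\prod_{a'\ne a}(t^{a-a'}-1)^{\mu_{a'}}\Big/\prod_j(t^{m_j}-1).$$
This function therefore has no pole at a primitive $m_j$-th root of unity. Its value at $t=1$ is, up to sign, the ordinary index $\int_Xx^n=1$. Q.E.D.

Set $v=e^u-1$, $w=e^x-1$, and
$$R(x)=\widehat A(X)\Big(\frac{\sinh(x/2)}{x/2}\Big)^N\in\mathbf Q[x]/(x^N).$$

**Lemma 2.2.** *(i) Modulo terms of degree greater than $n$ in $u$ and $x$, the equivariant Chern character of $TX\otimes\mathbf C$ is an integral polynomial in $v$ and $w$.*

*(ii) $R$ is an integral polynomial in $w$ with constant term $1$.*

*Proof.* The finite approximations to the Borel construction have torsion-free cohomology generated by $u$ and $x$. On such a space the lowest nonzero component of the Chern character of a virtual bundle is integral [AH]. Subtracting integer multiples of the monomials $v^iw^j$, degree by degree, gives (i).

For (ii), twist the Dirac operator with determinant $H^N$ by $H^{-n}(H-1)^j$. Its index is $\operatorname{Res}_{w=0}R\,w^{j-N}dw$, which is the coefficient of $w^{n-j}$ in $R$. Q.E.D.

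## § 3. Actions without large gaps

**Theorem 3.1.** *There is an absolute constant $C$ with the following property. Suppose that*
$$D\ge C\,G\log N.\tag{3.1}$$

*(i) The class $p_k(X)$ is standard for every $k\le D/(40G)$. In particular $p_1(X)=Nx^2$.*

*(ii) Suppose in addition that at each fixed component the geometric mean of the rotation numbers is at least $G$. Then $p(X)=(1+x^2)^N$, and the virtual representation*
$$\sum_{a'\ne a}\mu_{a'}t^{|a-a'|}-\sum_jt^{m_j}\tag{3.2}$$
*is the same at all fixed components $F_a$.*

By (2.3), both hypotheses involve only the Hopf weights and their multiplicities. The representation (3.2) is zero for linear actions. It is constant and nonzero for Petrie's exotic actions on $\mathbf{CP}^3$ [P2].

**Corollary 3.2.** *There is an absolute constant $c>0$ such that $p(X)=(1+x^2)^N$ in each of the following cases.*

*(a) The fixed points are isolated and $G\le c\rho N/\log N$, where $\rho$ is the smallest gap between Hopf weights.*

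*(b) The Hopf weights are consecutive integers, with arbitrary multiplicities, and $D\ge C\log N$.*

Theorem 3.1 and Corollary 3.2 are proved in the next section.

## § 4. Proof of Theorem 3.1

We begin with a finite form of Pólya's principle.

**Lemma 4.1.** *For each $\sigma\ge1$ there is a constant $C_\sigma$ with the following property. Let $\phi=\sum_{j=0}^K\ell_jx^j/j!$, where $|\ell_j|\le\Lambda\sigma^j$ and $\Lambda\ge2$. Suppose that $\phi$ is congruent modulo $x^{K+1}$ to an integral polynomial in $w$, and that $K\ge C_\sigma\log\Lambda$. Then*
$$\phi\equiv\sum_{s\in\mathbf Z,\ |s|\le\sigma}c_se^{sx}\pmod{x^{K+1}}$$
*with integers $c_s$ satisfying $|c_s|\le C_\sigma\Lambda$.*

*Proof.* Implied constants depend only on $\sigma$. Define a linear functional $L$ on polynomials in $z$ of degree at most $K$ by $L(z^j)=\ell_j$. Then
$$\Big|L\Big(\prod_i(z-r_i)\Big)\Big|\le\Lambda\prod_i(\sigma+|r_i|).\tag{4.1}$$
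Let $s_0,s_1,s_2,\dots$ be the sequence $0,1,-1,2,-2,\dots$. Put $\pi_j(z)=\prod_{i<j}(z-s_i)$ and $E_j=e^{-\lfloor j/2\rfloor x}w^j$. Newton interpolation at these nodes gives the formal identity
$$e^{zx}=\sum_{j\ge0}\frac{\pi_j(z)}{j!}E_j .$$
Hence $\phi\equiv\sum_{j\le K}\gamma_jE_j$ with $\gamma_j=L(\pi_j)/j!$. Since $E_j\in w^j+w^{j+1}\mathbf Z[[w]]$, the $\gamma_j$ are integers.

The ratio $(\sigma+|s_j|)/(j+1)$ tends to $1/2$. Therefore
$$\prod_{i<j}(\sigma+|s_i|)=O\big((2/3)^j\,j!\big).\tag{4.2}$$
By (4.1), $\gamma_j=0$ for $J\le j\le K$, where $J=O(\log\Lambda)$. Thus $\phi\equiv\sum_{|s|\le J}c_se^{sx}$ with integers $c_s$. Equivalently, $L(f)=\sum_sc_sf(s)$ whenever $\deg f\le K$.

Choose $s$ with $c_s\ne0$ and $|s|$ maximal, and suppose that $|s|>\sigma$. Take
$$f(z)=z^l\prod_{|i|\le|s|,\ i\ne s}(z-i),\qquad l+2J\le K.$$
Then $|L(f)|=|c_s|\,|s|^l(2|s|)!$. On the other hand, (4.1) and (4.2) give $|L(f)|=O(\Lambda\sigma^l(2|s|)!)$. Since $|s|\ge\lfloor\sigma\rfloor+1$, a suitable $l=O(\log\Lambda)$ yields $|c_s|<1$, a contradiction.

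The remaining $c_s$ are fixed linear combinations of $\ell_0,\dots,\ell_{2\lfloor\sigma\rfloor}$, so they are $O(\Lambda)$. Q.E.D.

**Lemma 4.2.** *For each $B\ge1$ there is a constant $C'_B$ with the following property. Suppose that $C'_B\log N\le K\le n/2$, and that*
$$\lambda_k=\sum_{s=1}^5c_ss^{2k}\qquad(1\le k\le K)$$
*with integers $|c_s|\le BN$. Then $\lambda_1=\dots=\lambda_K=N$.*

*Proof.* Write $h=e^x$ and
$$\varphi_s=\frac s2\coth\frac{sx}2=\frac s2\cdot\frac{h^s+1}{h^s-1}.$$
As a function of $h$, this has residue $\zeta$ at each $s$-th root of unity $\zeta$. We first prove the following statement.

(∗) Let $b_1,\dots,b_{10}$ be integers of size $O(N)$ with $\sum b_s=0$. Suppose the Taylor coefficients of $g=\sum b_s\varphi_s$ in $w=h-1$ are integers below degree $2K$. Then $\sum_{d\mid s}b_s=0$ for every prime power $d$ with $2\le d\le10$.

Let $V(h)$ be the product of the cyclotomic polynomials of orders $2,\dots,10$. Since $g$ is regular at $h=1$, the function $U=2Vg$ is an integral polynomial of bounded degree, with coefficients $O(N)$. By hypothesis $U$ lies in the ideal $(V,w^{2K})$ of $\mathbf Z[h]$.

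Let $\zeta$ have order $d$, a power of the prime $p$. Then $U(\zeta)$ is divisible by $(\zeta-1)^{2K}$, so its norm is divisible by $p^{2K}$. This norm is $O(N^6)$. If $C'_B$ is large, it follows that $U(\zeta)=0$. Hence $g$ has no pole at $\zeta$, which proves (∗).

Now put $\beta_1=N-c_1$ and $\beta_s=-c_s$ for $2\le s\le5$. By the definition of $R$,
$$\frac d{dx}\log R(x)\equiv\sum_{s=1}^5\beta_s\Big(\varphi_s-\frac1x\Big)\pmod{x^{2K}}.\tag{4.3}$$
By Lemma 2.2(ii), the logarithmic derivatives of $R(x)$ and $R(2x)$ are integral in $w$ to this order. Their difference is $\sum\beta_s(\varphi_{2s}-\varphi_s)$. Applying (∗) to it with $d=2,4,8$ gives
$$\beta_1+\beta_3+\beta_5=0,\qquad\beta_2=0,\qquad\beta_4=0.$$
Thus $\sum\beta_s=0$, and (∗) applies to (4.3) itself. Taking $d=3,5$ gives $\beta_3=\beta_5=0$, and hence $\beta_1=0$. Q.E.D.

*Proof of Theorem 3.1(i).* Put $K=\lfloor D/(40G)\rfloor$. Since $D\le nG$, we have $2K\le n$. Fix $k$ with $1\le k\le K$. For $0\le i\le2k$, let $t_i$ be the least Hopf weight that is at least $a_{\min}+iD/(2k)$. For $i<j$ we have
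$$t_j-t_i\ge(j-i)\delta,\qquad\text{where }\ \delta=\frac D{2k}-G\ge\frac{19}{20}\cdot\frac D{2k}.$$
The coefficient of $z^{2k}$ in $P_k(1,z)$ is $\lambda_k$. By (2.2) and Lemma 2.1, $0\le P_k(1,t_i)\le nD^{2k}$. Lagrange's formula and the inequality $(2k)!\ge(2k/e)^{2k}$ give
$$|\lambda_k|\le\sum_{i=0}^{2k}\frac{nD^{2k}}{\delta^{2k}\,i!\,(2k-i)!}=\frac{n(2D/\delta)^{2k}}{(2k)!}\le n\Big(\frac{40e}{19}\Big)^{2k}<n\Big(\frac{23}4\Big)^{2k}.\tag{4.4}$$

Apply Lemma 4.1, with $\sigma=23/4$ and $\Lambda=2n$, to
$$\operatorname{ch}(TX\otimes\mathbf C)=2n+2\sum_k\frac{\lambda_kx^{2k}}{(2k)!}\pmod{x^{2K+1}}.$$
Its hypotheses hold by Lemma 2.2(i), (4.4) and (3.1), provided $C$ is large. The series is even, so $c_{-s}=c_s$. Hence $\lambda_k=\sum_{s=1}^5c_ss^{2k}$ for $k\le K$, with $c_s=O(N)$. Lemma 4.2 now gives $\lambda_1=\dots=\lambda_K=N$. Q.E.D.

Since $\lambda_1=N$, the equivariant first Pontryagin class has the form
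$$P_1(u,x)=N(x-\beta u)^2+\gamma u^2,\qquad\beta,\gamma\in\mathbf Q.\tag{4.5}$$

**Lemma 4.3.** *Under the hypotheses of Theorem 3.1(ii), $\gamma>0$.*

*Proof.* Suppose first that $\mu_a\le N/2$ for all $a$. The number $\beta$ lies in $[a_{\min},a_{\max}]$. Otherwise the values of $P_1(1,\cdot)$ at the two endpoints would differ by more than $ND^2$, whereas both lie in $[0,nD^2]$. So some Hopf weight $a$ satisfies $|a-\beta|\le G/2$. The inequality of arithmetic and geometric means gives $P_1(1,a)\ge(N-\mu_a)G^2\ge NG^2/2$. Hence $\gamma\ge NG^2/4$.

Now suppose that $\mu_a>N/2$ for some $a$. Apply the localization formula to the classes $(x-au)^i\prod_{a'\ne a}(x-a'u)^{\mu_{a'}}$ with $0\le i<\mu_a$. It gives
$$\prod_j(z_j+m_ju)=\pm\prod_{a'\ne a}\big(\xi+(a-a')u\big)^{\mu_{a'}}.$$
Both sides have degree less than $\mu_a$, so this is an identity in $\mathbf Z[u,\xi]$. By unique factorization, each eigenbundle of the normal bundle has Chern roots $z_j=m_j\xi/(a-a')$, where the $a'$ occur with their multiplicities.

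The ratios $m_j/(a-a')$ are, up to sign, rational roots of monic integral polynomials, so they are integers. By (2.3) they all equal $\pm1$. Therefore $P_1-\sum_{a'}\mu_{a'}(x-a'u)^2$ is a multiple of $(x-au)^2$. Since $\lambda_1=N$, it is zero. Thus $P_1$ is positive definite. Q.E.D.

After replacing the action by a multiple and changing the lift to $H$, we may assume that $\beta=0$. Then $\gamma$ is a positive integer, and on $F_a$ equation (4.5) reads
$$\sum m_j^2=Na^2+\gamma,\qquad\sum m_jz_j=Na\,\xi,\qquad\sum y_i^2+\sum z_j^2=N\xi^2.\tag{4.6}$$

For the rest of this section, $\sigma$ denotes the Weierstrass function of a lattice $\Gamma\subset\mathbf C$ (see [Ch]). For $\omega\in\Gamma$,
$$\sigma(z+\omega)=\epsilon(\omega)e^{\eta(\omega)(z+\omega/2)}\sigma(z),\qquad\epsilon(\omega)=\pm1.\tag{4.7}$$
Let $\mathcal V$ be the $N$-dimensional space of entire functions with the same transformation law as $\sigma^N$. It has the basis $\sigma^N,\ \sigma^N\wp,\ \sigma^N\wp',\ \dots,\ \sigma^N\wp^{(N-2)}$. For $f\in\mathcal V$, define the meromorphic function
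$$I_f(u)=\sum_a\int_{F_a}f(\xi+au)\prod_i\frac{y_i}{\sigma(y_i)}\prod_j\frac1{\sigma(z_j+m_ju)}.\tag{4.8}$$
The proof of the next lemma is the modularity argument of [Liu], as used in [D1] and [LMZ, § 4].

**Lemma 4.4.** *For every $f\in\mathcal V$, the function $I_f$ vanishes identically.*

*Proof.* By (4.6) and (4.7), the function $\sigma^\gamma I_f$ is $\Gamma$-periodic. Since $\gamma>0$, it suffices to show that $I_f$ is entire.

Any pole $u_0$ lies in $\mathbf Q\Gamma$. Choose a basis of $\Gamma$ such that $u_0$ is a real multiple of the first vector. Rescaling $\Gamma$, $u$ and the argument of $f$ multiplies (4.8) by a constant. So we may assume that $\Gamma=\mathbf Z+\mathbf Z\tau$ with $\operatorname{Im}\tau>0$, and that $u_0$ is real. Then
$$\sigma(z)=e^{\eta(1)z^2/2}\frac{\theta(z,\tau)}{\theta'(0,\tau)},\qquad f(z)=e^{N\eta(1)z^2/2}\sum_{k\in\frac N2+\mathbf Z}f_ke^{2\pi ikz},$$
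where $\theta$ is the odd Jacobi theta-function. By (4.6),
$$I_f(u)=e^{-\eta(1)\gamma u^2/2}\sum_kf_kJ_k(u,q),\qquad q=e^{2\pi i\tau}.$$
Here $(2\pi i)^{-n}J_k$ is the fixed point formula, at $e^{2\pi iu}$, for the Dirac operator with determinant $H^{2k}$ twisted by the Witten element $\bigotimes_{l\ge1}\mathrm{Sym}_{q^l}(TX\otimes\mathbf C-2n)$. Each coefficient of $J_k$ in $q$ is therefore a multiple of a character, and is entire in $u$.

Put $\Delta(u)=\prod_a\prod_j\sin(\pi m_ju)^N$, and fix $r<1$. The product $\Delta J_k$ is holomorphic for $|q|<r$ and $u$ in a strip about the real axis, and the strip does not depend on $k$. All its Taylor coefficients in $q$ are divisible by $\Delta$, so $\Delta J_k$ is divisible by $\Delta$. The same holds for the locally uniformly convergent sum $\sum_kf_k\Delta J_k$. Hence $I_f$ is regular at $u_0$. Q.E.D.

*Proof of Theorem 3.1(ii).* Recall that $\log(\sigma(z)/z)=-\sum_{k\ge2}G_{2k}z^{2k}/(2k)$, where the $G_{2k}$ are the Eisenstein series of $\Gamma$. Choose $\Gamma$ so that $G_{2k}\ne0$ for $4\le2k\le n$, and put
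$$W(x)=\exp\Big(\sum_{4\le2k\le n}\frac{G_{2k}}{2k}(\lambda_k-N)x^{2k}\Big).$$
For $f=\sigma^Ng$, the localization formula gives $I_f(0)=\operatorname{Res}_{x=0}\,gW$. Take $g=\wp^{(j)}$ with $0\le j\le n-1$. Lemma 4.4 shows that the coefficient of $x^{j+1}$ in $W$ vanishes. Thus $W\equiv1$ modulo $x^N$, and $\lambda_k=N$ for all $k$. This proves that $p(X)=(1+x^2)^N$.

Now fix $u\notin\mathbf Q\Gamma$ and put $\Theta(z)=\prod_a\sigma(z-au)^{\mu_a}$. We can write (4.8) as
$$I_f(u)=\sum_a\operatorname{Res}_{z=au}\frac{f\,\psi_a}\Theta,$$
where $\psi_a$ is a jet modulo $(z-au)^{\mu_a}$ with constant term
$$\pm\prod_{a'\ne a}\sigma((a-a')u)^{\mu_{a'}}\Big/\prod_j\sigma(m_ju).\tag{4.9}$$
This residue pairing is nondegenerate on the $N$-dimensional space of such jets. The nonzero element $(\psi_a)$ is orthogonal to the image of $\mathcal V$. So some nonzero element of $\mathcal V$ has exactly the zeros of $\Theta$, and it is unique up to a scalar. Abel's theorem gives $\sum\mu_aa=0$, and hence $\Theta\in\mathcal V$.

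The orthogonal complement of the image of $\mathcal V$ is therefore a line. By the residue theorem it contains the constant jet $1$. So (4.9) does not depend on $a$. Comparing orders of vanishing at torsion points of order $d$, we find that
$$\sum_{a'\ne a,\ d\mid a-a'}\mu_{a'}-\#\{j:d\mid m_j\}$$
does not depend on $a$, for every $d\ge1$. Möbius inversion gives the assertion about (3.2). Q.E.D.

*Proof of Corollary 3.2.* In case (a) we have $D\ge n\rho$, so (3.1) holds if $c$ is small. By (2.3), the product of the rotation numbers at the $i$-th fixed point is at least $\rho^n\,i!\,(n-i)!\ge(\rho n/2e)^n$. Their geometric mean is therefore at least $G$ if $c$ is small. In case (b) we have $G=1$, and both hypotheses are immediate. Q.E.D.

## § 5. Actions with small isotropy groups

We now drop the assumption on gaps. If the fixed points are isolated, (2.3) at an extreme Hopf weight shows that some isotropy group has order greater than $n/e$. Linear growth is thus the slowest possible, and it is the case we treat.

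**Theorem 5.1.** *For every $A$ there is an $n_0$ with the following property. Let $n\ge n_0$, and let $S^1$ act on $X$ with isolated fixed points. If all finite isotropy groups have order at most $An$, then $p(X)=(1+x^2)^N$.*

In this section constants depend on $A$, and $n$ is large. Choose the lift to $H$ so that the Hopf weights are $0=a_0<\dots<a_n=D$. One of the two extreme weights is at distance at least $D/2$ from at least $n/2$ of the others. So (2.3) gives
$$(D/2)^{\lceil n/2\rceil}\lfloor n/2\rfloor!\le(An)^n,$$
and hence $D=O(n)$. Let $\chi_a(t)=\sum_j(t^{m_j}+t^{-m_j})$ be the character of $TX\otimes\mathbf C$ at $F_a$.

**Lemma 5.2.** *There are an integer $S_0=O(1)$ and rational functions $c_s(t)$, regular at $t=1$, such that*
$$\chi_a(t)=\sum_{|s|\le S_0}c_s(t)\,t^{sa}\tag{5.1}$$
*for every Hopf weight $a$. The values $c_s(1)$ are integers of size $O(n)$, and $\operatorname{ch}(TX\otimes\mathbf C)=\sum_sc_s(1)e^{sx}$.*

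*Proof.* For $2k\le n$, interpolate $P_k(1,z)$ at the nodes $a_0,a_b,\dots,a_{2kb}$, where $b=\lfloor n/2k\rfloor\ge n/4k$. As in (4.4), for complex $z$ with $|z|\le D$ we obtain
$$|P_k(1,z)|\le nD^{2k}(2D)^{2k}\frac{(2/b)^{2k}}{(2k)!}\le n(\sigma D)^{2k}.$$
Here $\sigma=O(1)$ is a fixed integer with $\sigma\ge8eD/n$. By Cauchy's estimate, the coefficient of $u^ix^j/(i!\,j!)$ in the equivariant Chern character is at most $2n(\sigma D)^i\sigma^j$ in absolute value, for $i+j\le n$.

Substitute $u=\log(1+v)$ and write this character as $\sum_iv^i\phi_i(x)$, modulo terms of degree greater than $n$. The coefficients of $v^i$ in the series $u^{i'}/i'!$, for $0\le i'\le i$, have absolute values with sum $1$. So the coefficient of $x^j/j!$ in $\phi_i$ is again at most $2n(\sigma D)^i\sigma^j$. By Lemma 2.2(i), $\phi_i$ is integral in $w$ modulo $x^{N-i}$.

Let $I=\lfloor\varepsilon n/\log n\rfloor$, where $\varepsilon>0$ is a small constant. For $i<I$, Lemma 4.1 applies to $\phi_i$ with $K=n-i$ and $\Lambda=2n(\sigma D)^i$. Put $S_0=\sigma$. We obtain integral polynomials $\tilde c_s(t)$ such that
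$$\chi_a(t)\equiv\sum_{|s|\le S_0}\tilde c_s(t)t^{sa}\pmod{(t-1)^I}\tag{5.2}$$
for every $a$. Moreover $\phi_0=\sum_s\tilde c_s(1)e^{sx}$ in $H^*(X;\mathbf Q)$, and $\tilde c_s(1)=O(n)$.

For any $2S_0+2$ Hopf weights, form the determinant with rows $(t^{-S_0a},\dots,t^{S_0a},\chi_a(t))$. It is an integral Laurent polynomial whose exponents and coefficients are $O(n)$. By (5.2) it vanishes to order at least $I$ at $t=1$.

We now use [BEK, Theorem 2.1]: a polynomial $\sum_{j=0}^db_jt^j$ with $|b_j|\le1$ and $b_0\ne0$ has a zero of order $O\big(\sqrt{d(1-\log|b_0|)}\big)$ at $t=1$, with an absolute implied constant. A nonzero determinant could therefore vanish only to order $O(\sqrt{n\log n})$, which is less than $I$. So all these determinants are zero.

Solving a Vandermonde system over $\mathbf Q(t)$ now gives (5.1). Its determinant vanishes to bounded order at $t=1$. Comparison with (5.2) shows that $c_s-\tilde c_s$ vanishes at $t=1$. Q.E.D.

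**Lemma 5.3.** *In (5.1), $c_s=0$ for $|s|\ge6$.*

*Proof.* By uniqueness, $c_{-s}(t)=c_s(t^{-1})$. Let $S$ be the largest index with $c_S\ne0$, and suppose that $S\ge6$. Put $o=-(\deg c_S)/S$, where the degree is the order of growth at $t=\infty$.

Call a Hopf weight $a$ *$B$-tight* if the next $2S$ Hopf weights lie within distance $B$ of it. At most $2S+2SD/B$ weights fail to be $B$-tight. For a tight $a$, write $a+e_0,\dots,a+e_{2S}$ for $a$ and its next $2S$ weights. Lagrange's formula in the variable $t^a$ gives
$$c_S(t)\,t^{Sa}=\sum_{i=0}^{2S}\frac{t^{Se_i}\,\chi_{a+e_i}(t)}{\prod_{j\ne i}(t^{e_i}-t^{e_j})}.$$
Clear the denominators, whose degrees are $O_B(1)$. The top exponent on the left must occur on the right. Hence there is a rotation number $m$ at some weight $a+e_i$ with
$$\pm m=S(a-o)+O_B(1).\tag{5.3}$$
Since $m\le D$ and tight weights exist, all Hopf weights lie within $2D$ of $o$.

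For $0<\theta\le1/2$, let $r(\theta)$ be the least $r$ such that at most $\theta n$ Hopf weights are farther than $r$ from $o$. The weights are distinct integers, so
$$n/5\le r(\theta)\le2D.\tag{5.4}$$

We claim that for each $\theta'\in(0,1/2]$ there is a $\theta\in(0,\theta']$, independent of $n$, such that $r(\theta)\ge2r(\theta')$ for large $n$. Choose $B$ so that at most $\theta'n/2$ weights are not $B$-tight, and put $r=r(\theta)$.

Consider a tight weight $a$ with $r/2<|a-o|\le r$. The number $m$ in (5.3) is at least $3r-O_B(1)$. By Lemma 2.1, it divides $a+e_i-a'$ for some Hopf weight $a'\ne a+e_i$. This forces $|a'-o|>r$, so there are at most $\theta n$ possibilities for $a'$. We also have
$$a+e_i-a'=\kappa\,(Sa-So+e),$$
where $e_i$ and $e$ are integers of size $O_B(1)$, and $\kappa$ is an integer with $|\kappa|\le D/m=O(1)$. Since $\kappa S\ne1$, the numbers $a',e_i,e,\kappa$ determine $a$.

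Therefore at most $\theta n+\theta'n/2+O_B(\theta n)$ weights are farther than $r/2$ from $o$. For small $\theta$ this is at most $\theta'n$, which proves the claim.

Starting from $\theta'=1/2$ and applying the claim a bounded number of times contradicts (5.4), because $D=O(n)$. Q.E.D.

*Proof of Theorem 5.1.* By Lemmas 5.2 and 5.3, $\lambda_k=\sum_{s=1}^5c_s(1)s^{2k}$ for all $k\le n/2$, where the $c_s(1)$ are integers of size $O(n)$. Lemma 4.2, with $K=\lfloor n/2\rfloor$, gives $\lambda_k=N$ for all these $k$. Q.E.D.

## § 6. Concluding remarks

The number $6$ in the proofs is the first integer greater than $1$ that is not a prime power. Lemma 4.2 cannot be extended to include it. Indeed, the combination $H^6-H^3-H^2+H$ changes the $\widehat A$-class by the integral unit $(e^x-1+e^{-x})^{\pm1}$. The same cyclotomic polynomial underlies the smallest of Petrie's exotic actions [P2]. Theorem 3.1 depends on the fact that interpolation at equally spaced points produces the growth rate $2e$, which is less than $6$.

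Petrie's conjecture is not settled here. For isolated fixed points and large $n$, a counterexample would need gaps between Hopf weights whose ratio exceeds $cN/\log N$. Along any sequence of such counterexamples with $n\to\infty$, the largest isotropy order would also grow faster than linearly in $n$. In that range our interpolation estimates are too weak to exclude the exponentials $e^{sx}$ with $|s|\ge6$. Our theorems also give no information in small dimensions.
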